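# Homogeneous Elliptic (4,7) Distributions with Isotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine up to local equivalence all multiply transitive homogeneous elliptic $(4,7)$ distributions, and hence all multiply transitive quaternionic contact structures in dimension $7$.

## 1 Introduction

A *$(4,7)$ distribution* is a rank $4$ distribution $\mathbf D$ on a $7$-manifold $M$ with $[\mathbf D,\mathbf D]=TM$. The generic ones form two open classes, elliptic and hyperbolic [Mo, §7.12], and the elliptic ones are the $7$-dimensional quaternionic contact structures of Biquard [Bi]. Like a $(2,3,5)$ distribution, an elliptic distribution determines a parabolic geometry with no further data. The model is the boundary of the quaternionic hyperbolic plane. In the analytic category, the structures satisfying Duchemin's integrability condition are exactly the conformal infinities of quaternionic Kähler $8$-manifolds [Du].

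Homogeneous structures with isotropy have been classified for the neighboring geometries: for $(2,3,5)$ distributions in [Ca, DG, Wi, Th1], and for Levi-nondegenerate hypersurfaces in $\mathbb C^3$ in [Lo, DMT]. For elliptic distributions we know only of examples and partial results. These include the homogeneous $3$-Sasakian manifolds [BGM], the fat fibrations of Aloff–Wallach spaces [BB], and left-invariant integrable structures on some solvable groups [AFISUV, CFS]. The general theory bounds the symmetry dimension of a nonflat structure [KT]. The classification of the most symmetric nonflat structures in [Th2], however, is confined to complex and split groups, and $\mathrm{Sp}(2,1)$ is neither. In this article we classify all homogeneous elliptic distributions with at least $8$ symmetries, integrable or not.

We use the method of Willse [Wi], who in turn follows [DMT]. A homogeneous distribution is encoded in an algebraic model $(\mathfrak h,\mathfrak k;\mathfrak d)$, and a real model is described by its complexification together with an admissible anti-involution, both written in an adapted basis. In [Wi] the complex models were known beforehand. Here they are not, so we reverse the order of the steps. Ellipticity forces the anti-involution to exchange opposite weight spaces of the isotropy. We therefore normalize it first, and then solve the Jacobi identity for those complex models that admit it.

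**Theorem A.** *Every multiply transitive homogeneous elliptic $(4,7)$ distribution is locally equivalent to exactly one model in Table 1, up to the identification of parameters stated there. In particular, its symmetry algebra has dimension $21$, $11$, $9$ or $8$.*

**Corollary B.** *The multiply transitive integrable quaternionic contact structures in dimension $7$ are the flat one, the two models $\mathbf{A.11}^\pm$, the two one-parameter families $\mathbf{A.9}^\pm_\lambda$, and the three isolated models $\mathbf{B.8}^+$, $\mathbf{F.8}_{0,1,3/2}$, $\mathbf{F.8}_{-1,1,2}$.*

Sections 2 and 3 collect the facts we quote and translate them into algebra. Sections 4 and 5 find the models with $\dim\mathfrak h\ge 9$ and $\dim \mathfrak h=8$, respectively. Section 6 gives an identification algorithm, which shows that the list has no repetitions, and Section 7 realizes some of the models. We do not treat hyperbolic distributions, whose isotropy need not be compact.

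## 2 The geometry of elliptic $(4,7)$ distributions

### 2.1 The symbol

The dual of the Levi bracket $\Lambda^2\mathbf D\to TM/\mathbf D$ embeds $(TM/\mathbf D)^*$ in $\Lambda^2\mathbf D^*$. The distribution is *elliptic* if the wedge product is definite on the image. The image is then the bundle of self-dual forms for a unique conformal structure and orientation on $\mathbf D$.

Write $\mathfrak{so}_4=\mathfrak{sp}(1)_E\oplus\mathfrak{sp}(1)_H$ and $\mathbf D\otimes\mathbb C=E\otimes H$. We label the factors so that $(TM/\mathbf D)\otimes \mathbb C\cong S^2H$ and the kernel $\Lambda^2_-$ of the Levi bracket complexifies to $S^2E$.

Fix a metric in the conformal class and a maximal torus of $\mathfrak{so}_4$. There is a basis $x,y,\bar x,\bar y$ of weight vectors in $\mathbf D_u\otimes\mathbb C$ whose only nonzero inner products are $\langle x,\bar x\rangle=\langle y,\bar y\rangle=1$, and for which, modulo $\mathbf D$,
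$$[x,\bar x]\equiv[y,\bar y],\qquad [x,\bar y]\equiv0,\qquad [x,y],\ [\bar x,\bar y],\ [x,\bar x]\ \text{ are independent}.\tag{2.1}$$
Conversely, (2.1) implies ellipticity. It is preserved by the rescalings
$$x\mapsto tx,\qquad y\mapsto t'y,\qquad |t|=|t'|\neq0.\tag{2.2}$$
Put $w=[x,y]$ and $Z=[x,\bar x]$. Wedging the dual $2$-forms shows that, up to a common factor, the nonzero inner products on $TM/\mathbf D$ are
$$\langle w,\bar w\rangle=1,\qquad\langle Z,Z\rangle=-\tfrac12 .\tag{2.3}$$

### 2.2 Torsion and curvature

We use three published facts.

**(G1)** [ČS, §§4.3.3, 5.1]. Elliptic distributions are equivalent to regular normal parabolic geometries modeled on $S^7$. The flat model $\mathbf O$ has symmetry algebra $\mathfrak{sp}(2,1)$, and it is locally the standard distribution on the quaternionic Heisenberg group. The harmonic curvature consists of a torsion $\tau\in S^5H\otimes E$ and a curvature $\Psi\in S^4E$, each of nonzero conformal weight. Both vanish iff $\mathbf D$ is flat. A metric in the conformal class canonically determines a complement to $\mathbf D$.

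**(G2)** [Du]. Fix a metric, and local forms $\eta_1,\eta_2,\eta_3$ annihilating $\mathbf D$ such that the $d\eta_i|_{\mathbf D}$ are orthonormal. Then $\tau=0$ iff there are vector fields $\xi_i$ with $\eta_i(\xi_j)=\delta_{ij}$ and
$$(\xi_i\lrcorner\, d\eta_j+\xi_j\lrcorner\, d\eta_i)|_{\mathbf D}=0 .$$
In this case $\mathbf D$ is called *integrable*. The span $\mathbf V$ of the $\xi_i$ is then determined by the metric.

**(G3)** [IV, Al]. If $\tau=0$, the Biquard connection preserves $\mathbf D$ and its metric, and its torsion on $\mathbf D\times\mathbf D$ takes values in $\mathbf V$. Up to a nonzero constant, $\Psi$ is the trace-free symmetric part of the block $\Lambda^2_-\to\Lambda^2_-$ of its curvature.

## 3 Homogeneous distributions

### 3.1 Algebraic models

Let $\mathfrak h$ be the algebra of germs of infinitesimal symmetries at $u\in M$. Let $\mathfrak k\subset\mathfrak d\subset\mathfrak h$ consist of the germs whose values at $u$ lie in $0$ and in $\mathbf D_u$, respectively. We call $\mathbf D$ *homogeneous* if $\mathfrak h$ spans $T_uM$, and *multiply transitive* if in addition $\mathfrak k\ne0$.

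Abstractly, an *algebraic model* $(\mathfrak h,\mathfrak k;\mathfrak d)$ consists of a Lie algebra $\mathfrak h$, a subalgebra $\mathfrak k$ of codimension $7$ containing no nonzero ideal, and a $\mathfrak k$-invariant subspace $\mathfrak d\supset\mathfrak k$ of codimension $3$ with elliptic Levi bracket. A model determines a germ of a homogeneous distribution whose symmetry algebra contains $\mathfrak h$. We call the model *full* if the two algebras coincide. Two germs are equivalent iff their full models are isomorphic.

A model is *metric* if $\mathfrak k$ acts on $\mathfrak d/\mathfrak k$ as a subalgebra of $\mathfrak{so}_4$, faithfully, and acts on $\mathfrak h$ completely reducibly.

**Lemma 3.1.** *The full model of a nonflat homogeneous distribution is metric. If $\dim\mathfrak k\geq2$, then $\tau=0$, and $\mathfrak k$ is a maximal torus $\mathfrak t$, or $\mathfrak{sp}(1)_H$, or $\mathfrak{sp}(1)_H+\mathfrak t$.*

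*Proof.* One of $\tau,\Psi$ vanishes nowhere. Normalizing its length selects an invariant metric on $\mathbf D$, and hence by (G1) an invariant Riemannian metric on $M$. The map $\xi\mapsto(\xi_u,(\nabla\xi)_u)$ embeds $\mathfrak h$ in the orthogonal $\mathfrak k$-module $T_uM\oplus\mathfrak{so}(T_uM)$. The action of $\mathfrak k$ on $T_uM$ is faithful and is determined by its action on $\mathbf D_u$. So the model is metric.

A subalgebra of $\mathfrak{so}_4$ of dimension at least $2$ contains a maximal torus, one of the two ideals, or a diagonal $\mathfrak{sp}(1)$. None of these fixes a nonzero vector of $S^5H\otimes E$, so $\tau=0$ and $\Psi\neq0$. Neither $\mathfrak{sp}(1)_E$ nor a diagonal $\mathfrak{sp}(1)$ fixes a nonzero vector of $S^4E$. ∎

In particular, *a metric model with $\dim \mathfrak k=1$ and $\tau\ne0$ is full.*

**Lemma 3.2.** *Suppose $v\in\mathfrak h$ centralizes $\mathfrak k$ and $[v,\mathfrak d]\subseteq\mathfrak d$. Then the distribution has a symmetry that vanishes at $u$ and acts on $\mathfrak h/\mathfrak k$ as $\operatorname{ad}v$. If the model is full, $\operatorname{ad}v$ therefore acts on $\mathfrak h/\mathfrak k$ as an element of $\mathfrak k$.*

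*Proof.* The derivation $\operatorname{ad}v$ preserves $\mathfrak k$ and $\mathfrak d$. It thus generates local automorphisms of the homogeneous space that fix the base point and preserve the distribution. ∎

### 3.2 Adapted bases and the anti-involution

Conjugation $v\mapsto\bar v$ is an anti-involution of $\mathfrak h\otimes\mathbb C$. It is *admissible*, meaning that it preserves $\mathfrak k\otimes\mathbb C$ and $\mathfrak d\otimes\mathbb C$, and the real model is its fixed point set. We call $v$ *imaginary* if $\bar v=-v$, and we often omit $\otimes\,\mathbb C$.

In a metric model, choose $A\in\mathfrak k-\{0\}$ and put $T=-iA$. The eigenvalues of $\operatorname{ad}T$ are real, and the anti-involution exchanges the eigenspaces $\mathfrak h_j$ and $\mathfrak h_{-j}$. We choose $x\in\mathfrak h_p\cap\mathfrak d$ and $y\in\mathfrak h_q\cap\mathfrak d$ satisfying (2.1) modulo $\mathfrak d$, and put $w=[x,y]$.

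If $\dim\mathfrak h=8$, the eigenvalues are
$$0,\ 0,\ \pm p,\ \pm q,\ \pm(p+q).$$
The pair $(p,q)$, taken up to order and a common factor, is the *type* of the model.

In every $8$-dimensional model below, $\mathfrak k$ is spanned by $T$, and $\mathfrak d$ by $T,x,\bar x,y,\bar y$. The letters $T,z,Z,Z_0$ always denote imaginary elements. Brackets with the isotropy are given by the weights. All other unlisted brackets follow by skew-symmetry and conjugation, or are zero.

### 3.3 Computing $\tau$ and $\Psi$

For a metric model, (G2) becomes the following criterion.

> $\tau=0$ iff $\mathfrak d$ has a $\mathfrak k$-invariant complement $\mathfrak v$ such that, for all $v\in\mathfrak d$, the endomorphism $\xi\mapsto[v,\xi]$ of $\mathfrak v\cong\mathfrak h/\mathfrak d$ is skew for (2.3).

Suppose this holds, and write $\mathfrak d=\mathfrak k\oplus\mathfrak m$ invariantly. By (G3), the Biquard connection along $\mathbf D$ is given by the map $\Gamma\colon\mathfrak d\to\mathfrak{so}(\mathfrak m)$ with $\Gamma|_{\mathfrak k}=\operatorname{ad}$ and
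$$2\langle\Gamma_uv,s\rangle=\langle[u,v]_{\mathfrak m},s\rangle-\langle[v,s]_{\mathfrak m},u\rangle+\langle[s,u]_{\mathfrak m},v\rangle,\qquad u,v,s\in\mathfrak m .\tag{3.1}$$
If $\sum u_i\wedge v_i\in\Lambda^2_-$, then $\sum[u_i,v_i]\in\mathfrak d$. The curvature on this bivector is therefore
$$\textstyle\sum[\Gamma_{u_i},\Gamma_{v_i}]-\Gamma_{\sum[u_i,v_i]}.\tag{3.2}$$

The $\mathfrak{sp}(1)_E$-component of an element of $\mathfrak{so}(\mathfrak m)$ is the trace-free part of its block on $\operatorname{span}\{x,y\}$. The bivectors $x\wedge\bar x-y\wedge\bar y$, $x\wedge\bar y$, $y\wedge\bar x$ correspond to the standard basis $\mathbf h,\mathbf e,\mathbf f$ of $\mathfrak{sl}_2$.

If $\mathfrak k$ contains an element with $p\ne q$, the curvature block is diagonal in this basis, with eigenvalues $R_0,R_1,\bar R_1$. In that case $\Psi=0$ iff $R_0=\operatorname{Re}R_1$.

## 4 Models with $\dim\mathfrak h\ge9$

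Let the model be full and nonflat, with $\dim\mathfrak k\ge2$. We go through the possibilities in Lemma 3.1.

**Case: $\mathfrak k=\mathfrak{sp}(1)_H$.** The element $-1\in\mathrm{Sp}(1)_H$ acts as an automorphism equal to $-1$ on $\mathfrak m$ and to $+1$ on $\mathfrak k\oplus\mathfrak v$. So $[\mathfrak m,\mathfrak m]\subseteq\mathfrak k\oplus\mathfrak v$ and $\Gamma|_{\mathfrak m}=0$. The module $\Lambda^2_-$ is trivial and $\mathfrak k\oplus\mathfrak v$ has no trivial summand, so the bracket vanishes on $\Lambda^2_-$. By (3.2), $\Psi=0$, and this case does not occur.

**Case: $\mathfrak k\supseteq\mathfrak t$.** Take $x,y$ to be $\mathfrak t$-weight vectors, with weights $\rho_1,\rho_2$. The nonzero weights of $\mathfrak h$ are $\pm\rho_1,\pm\rho_2$, each with multiplicity one, and $\pm(\rho_1+\rho_2)$. Hence
$$[x,\bar y]=[x,w]=[y,w]=0 .$$

The zero weight space is $3$-dimensional and centralizes $\mathfrak t$, so it is abelian. It contains the nonzero elements $H_1=[x,\bar x]$ and $H_2=[y,\bar y]$. Its real elements therefore act on $x$ and $y$ with imaginary eigenvalues. So there is an imaginary $z$ that commutes with $x,y$ and satisfies $H_1\equiv H_2\equiv z$ modulo $\mathfrak t$. Extend $\rho_1,\rho_2$ by $\rho_i(z)=0$.

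The Jacobi identity gives $[w,\bar x]=\rho_2(H_1)y$ and $[w,\bar y]=-\rho_1(H_2)x$. Bracketing $[x,w]=0$ with $\bar x$, and $[y,w]=0$ with $\bar y$, then gives
$$(\rho_1+2\rho_2)(H_1)=0,\qquad(2\rho_1+\rho_2)(H_2)=0 .$$
Define $h_1,h_2\in\mathfrak t\otimes\mathbb C$ by $(\rho_1,\rho_2)(h_1)=(2,-1)$ and $(\rho_1,\rho_2)(h_2)=(-1,2)$. For some real $s_1,s_2$ we obtain
$$\boxed{\begin{gathered}[x,y]=w,\qquad[x,\bar x]=H_1=z+s_1h_1,\qquad[y,\bar y]=H_2=z+s_2h_2,\\ [w,\bar x]=-s_1y,\qquad[w,\bar y]=s_2x,\qquad[w,\bar w]=-s_2H_1-s_1H_2 .\end{gathered}}\tag{4.1}$$
These elements span a transitive $9$-dimensional subalgebra with isotropy $\mathfrak t$.

Conversely, when $s_1s_2\neq0$, (4.1) defines $\mathfrak{sl}_3(\mathbb C)\oplus\mathbb Cz$. By continuity the Jacobi identity holds for all $s_1,s_2$. The real form is:

- $\mathfrak{su}(3)\oplus\mathbb R$ if $s_1,s_2<0$;
- $\mathfrak{su}(2,1)\oplus\mathbb R$ for the other signs with $s_1s_2\ne0$;
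- an extension of $\mathfrak u(2)$ or $\mathfrak u(1,1)$ by the $5$-dimensional Heisenberg algebra if exactly one $s_i$ vanishes.

Torus invariance gives $\tau=0$ and $\Gamma|_{\mathfrak m}=0$. The element $H_1-H_2$ acts on $x,y$ with eigenvalues $2s_1+s_2$ and $-s_1-2s_2$. So (3.2) gives $R_0=-\frac32(s_1+s_2)$ and $R_1=0$, and the model is nonflat iff $s_1+s_2\ne0$. Using (2.2) and exchanging $x$ and $y$, we normalize to
$$(s_1,s_2)=(\pm1+\lambda,\ \pm1-\lambda),\qquad\lambda\ge0 .$$

If the full isotropy contains $\mathfrak{sp}(1)_H$, that algebra centralizes the bracket $H_1-H_2$ of an element of $\Lambda^2_-$. Thus $0=(\rho_1+\rho_2)(H_1-H_2)=s_1-s_2$. For $\lambda>0$ the model (4.1) is therefore full, and we call it $\mathbf{A.9}^\pm_\lambda$.

If $\lambda=0$, the simple algebra generated by $x,y$ and their conjugates is transitive, with isotropy spanned by $H_1-H_2$. The elements $w,\bar w,H_1+H_2$ span a copy of $\mathfrak{su}(2)$ to which Lemma 3.2 applies. By Lemma 3.1 there are no further symmetries. We obtain $\mathbf{A.11}^-$, with $\mathfrak h=\mathfrak{su}(3)\oplus\mathfrak{su}(2)$, and $\mathbf{A.11}^+$, with $\mathfrak h=\mathfrak{su}(2,1)\oplus\mathfrak{su}(2)$.

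## 5 Models with $\dim\mathfrak h=8$

We now find the full nonflat models with $\dim\mathfrak k=1$. Lemma 3.2 is decisive except in types $(1,-2)$ and $(1,0)$, where $\mathfrak d$ is not preserved by $\mathfrak h_0$ for weight reasons alone.

### 5.1 Types other than $(1,-2)$ and $(1,0)$

Here $\mathfrak d=\mathfrak k+\mathfrak h_{\pm p}+\mathfrak h_{\pm q}$ is preserved by $\mathfrak h_0$. By Lemma 3.2, $\mathfrak h_0=\mathfrak k\oplus\mathfrak z$, where $\mathfrak z$ commutes with $x,y,\bar x,\bar y$.

**Case: $p+q=0$.** Normalize $p=1$. For $u,v\in\mathfrak h_1$ write $[u,\bar v]\equiv\beta(u,v)T$ modulo $\mathfrak z$. Since $[\mathfrak h_1,\mathfrak h_1]=0$, the Jacobi identity gives $\beta(u,v)u'=\beta(u',v)u$. As $\dim\mathfrak h_1=2$, this forces $\beta=0$. Then $\mathfrak h_{-1}\oplus\mathfrak h_1\oplus\mathfrak z$ is the quaternionic Heisenberg algebra, and the model is flat.

**Case: $p+q\ne0$.** Now $\mathfrak z=\mathbb Cz$ is central, and
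$$[x,\bar x]=z+k_1T,\qquad[y,\bar y]=z+k_2T,\qquad k_1,k_2\in\mathbb R .$$
If $p=q$, then $[x,\bar y]\in\mathbb CT$. We make it zero by a unitary change of $x,y$ that diagonalizes the Hermitian form given by the $T$-component of the bracket.

Comparing weights shows that, up to exchanging $x$ and $y$, the brackets $[y,\bar x]$, $[x,w]$, $[y,w]$ vanish with only these possible exceptions:
$$(1,2)\colon\ [y,\bar x]=\alpha x,\qquad(1,-3)\colon\ [x,w]=\beta\bar x,\qquad(2,-3)\colon\ [x,w]=\beta\bar w .$$
Set $\alpha$ or $\beta$ to zero when it does not occur. The Jacobi identity gives
$$[w,\bar x]=qk_1y,\qquad[w,\bar y]=(|\alpha|^2-pk_2)x,$$
and these determine $[w,\bar w]$.

In type $(1,-3)$, bracketing $[x,w]=\beta\bar x$ with $\bar y$ gives $\beta\bar w=0$, so $\beta=0$. In all types, bracketing $[y,w]$ with $\bar y$ and $[x,w]$ with $\bar x$ then gives
$$(2p+q)k_2=|\alpha|^2,\qquad(p+2q)k_1=-|\beta|^2 .$$
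Both coefficients are nonzero, because type $(1,-2)$ is excluded.

If $\alpha=\beta=0$, we again obtain the quaternionic Heisenberg algebra. Otherwise (2.2) normalizes the nonzero constant to $2$. In type $(1,2)$ we get the model $\mathbf{B.8}^+$:
$$\boxed{\begin{gathered}[x,y]=w,\quad[x,\bar x]=z,\quad[y,\bar y]=z+T,\\ [y,\bar x]=2x,\quad[w,\bar y]=3x,\quad[w,\bar w]=-3z .\end{gathered}}\tag{5.1}$$
In type $(2,-3)$ we get the model $\mathbf{B.8}^-$:
$$\boxed{\begin{gathered}[x,y]=w,\quad[x,\bar x]=z+T,\quad[y,\bar y]=z,\\ [x,w]=2\bar w,\quad[w,\bar x]=-3y,\quad[w,\bar w]=-3z .\end{gathered}}\tag{5.2}$$
Each describes the semidirect product of $\mathfrak{sl}_2(\mathbb R)$ with the Heisenberg algebra on the symplectic module $S^3\mathbb R^2$. So the Jacobi identity holds.

In $\mathbf{B.8}^-$ the invariant complement to $\mathfrak d$ is unique modulo $\mathfrak k$, and $\langle[x,w],w\rangle\neq0$. Thus $\tau\ne0$, and the model is full.

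For $\mathbf{B.8}^+$, note that $T$ has weights $\pm\frac32$ on $H$ and $\pm\frac12$ on $E$. It has no zero weight on $S^5H\otimes E$, so $\tau=0$.

If $\mathbf{B.8}^+$ were flat, $\mathfrak h$ would embed in $\mathfrak{sp}(2,1)$. The central element $iz$ lies in the derived algebra of the radical, so its image would be nilpotent. The centralizer of a nonzero nilpotent element lies in a proper parabolic subalgebra. In real rank one, such a subalgebra contains no $\mathfrak{sl}_2(\mathbb R)$. So the model is not flat.

If $\mathbf{B.8}^+$ were not full, its full model would be one from Section 4, with $T\in\mathfrak t$. The $T$-eigenspaces for $1$ and $2$ in that model are lines, so $x$ and $y$ would be $\mathfrak t$-weight vectors. This would force $[y,\bar x]=0$, contrary to (5.1).

### 5.2 Type $(1,-2)$

Here $\mathfrak h_1=\operatorname{span}\{x,\bar w\}$ and $\mathfrak h_2=\mathbb C\bar y$, and $\mathfrak h_0$ is abelian of dimension $2$. Put $H_2=[y,\bar y]$ and write $[H_2,y]=-2hy$. Then $h$ is real, because $[H_2,[y,\bar y]]=0$. The element $z=H_2-hT$ commutes with $y$.

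Define an antilinear map $J\colon\mathfrak h_1\to\mathfrak h_1$ by $Ju=[\bar y,\bar u]$, so that $Jx=-\bar w$. Since $\mathfrak h_{3}=0$, we have $J^2=-\operatorname{ad}H_2$ on $\mathfrak h_1$. Applying $\operatorname{ad}H_2$ to the definition of $J$ gives $-J^3=2hJ+J^3$, that is,
$$J^3=-hJ .$$
Writing $J^2x=\alpha x+\beta Jx$, we obtain $\alpha\bar\beta=0$ and $\bar\alpha+|\beta|^2=-h$.

**Case: $\beta=0$.** Then $J^2=-h$, so $z$ is central. Write $[x,\bar x]=z+kT$. Bracketing with $y$ gives $[\bar x,w]=2ky$, and hence $[x,\bar w]=2k\bar y$. Bracketing the last identity with $\bar x$ gives
$$-2k\bar w=k\bar w+[x,[\bar w,\bar x]] .$$
The last term is a multiple of $x$. Hence $k=0$, and $[x,w]=\kappa z$ for some $\kappa\in\mathbb C$. The Jacobi identity also gives $[w,\bar y]=-hx$ and $[w,\bar w]=hz$.

If $\kappa=0$, the phases of $x$ and $y$ can be rotated independently, so the model is not full. Otherwise we normalize $\kappa=1$ by (2.2) and obtain $\mathbf{C.8}_h$, for $h\in\mathbb R$:
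$$\boxed{\begin{gathered}[x,y]=w,\quad[x,\bar x]=z,\quad[y,\bar y]=z+hT,\\ [x,w]=z,\quad[w,\bar y]=-hx,\quad[w,\bar w]=hz .\end{gathered}}\tag{5.3}$$
The algebra $\operatorname{span}\{T,z,y,\bar y\}$ acts on $\mathfrak h_1\oplus\mathfrak h_{-1}$ and preserves the $\mathbb Cz$-valued bracket there. So the Jacobi identity holds.

An invariant complement to $\mathfrak d$ is spanned by $z$, a vector $w+m\bar x$, and its conjugate. Skewness of $\operatorname{ad}\bar y$ requires $m=0$. Then $\operatorname{ad}x$ sends $w\mapsto z\mapsto0$ and is not skew. So $\tau\ne0$.

**Case: $\beta\ne0$.** Then $\alpha=0$, and we normalize $\beta=1$, so that $h=-1$. Put $u=Jx$ and $v=x-u$. Then $Ju=u$ and $Jv=0$, so $[z,u]=0$ and $[z,v]=v$. Comparing $z$-weights gives $[v,u]=[v,\bar u]=0$.

It follows that $[u,\bar u]$ commutes with both $v$ and $y$, and so vanishes. The element $[v,\bar v]=[x,\bar x]$ commutes with $y$, and so equals $z$. This is the model $\mathbf{C.8}_*$, with $\mathfrak h=(\mathfrak{sl}_2(\mathbb R)\ltimes\mathbb R^2)\oplus\mathfrak{sl}_2(\mathbb R)$:
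$$\boxed{[y,\bar y]=z-T,\quad[\bar y,\bar u]=u,\quad[v,\bar v]=z,\quad[z,v]=v,\qquad x=u+v .}\tag{5.4}$$
Here skewness of $\operatorname{ad}\bar y$ forces $\mathfrak v=\operatorname{span}\{z,v,\bar v\}$ modulo $\mathfrak k$. Since $\bar v\equiv w$, (2.3) gives
$$\langle[x,\bar v],z\rangle+\langle\bar v,[x,z]\rangle=-\tfrac32 .$$
So again $\tau\ne0$.

### 5.3 Type $(1,0)$

In this subsection we list all metric models of this type, full or not. We have $\dim\mathfrak h_0=4$ and $\mathfrak h_1=\operatorname{span}\{x,x'\}$, where $x'=[y,x]$. By (2.1), $[\bar y,x]\in\mathbb Cx$. Adding a multiple of $T$ to $y$, we can arrange that $[\bar y,x]=0$.

With this choice, put $Z=[x,\bar x]$ and define $\xi,\mu,\theta,a\in\mathbb C$ and $r\in\mathbb R$ by
$$[y,Z]\equiv\xi Z,\qquad[Z,x]\equiv\mu x'\pmod{\mathfrak d},$$
$$\theta=\operatorname{tr}\big(\operatorname{ad}y|_{\mathfrak h_1\oplus\mathfrak h_{-1}}\big),\qquad[y,\bar y]-Z=ay-\bar a\bar y+rT .$$

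**Lemma 5.1.** *We have $\tau=0$ iff $3\xi+2\bar\mu-\theta=0$. In that case, $\Psi=0$ iff $r=2|a|^2$.*

*Proof.* Modulo $\mathfrak k$, an invariant complement is spanned by $x'+mx$, its conjugate, and $Z'=Z+\ell y-\bar\ell\bar y$.

The map induced by $\operatorname{ad}y$ is diagonal. It has eigenvalue $\xi-\bar\ell$ on $Z'$, and its other two eigenvalues have sum $\theta+m$. It is therefore skew iff $\bar\ell=\xi$ and $m=-\theta$.

Since $[x',\bar x]=[y,Z]$, we have
$$[\bar x,x'+mx]\equiv-(\xi+m)Z,\qquad[\bar x,Z']\equiv(\bar\mu+\bar\ell)\bar x' .$$
By (2.3), $\operatorname{ad}\bar x$ is skew iff $\frac12(\xi+m)+\bar\mu+\bar\ell=0$. This proves the first claim.

The $\mathfrak m$-components of $[y,x]$, $[x,\bar x]$ and $[y,\bar y]$ are, respectively,
$$-mx,\qquad-\ell y+\bar\ell\bar y,\qquad(a-\ell)y-(\bar a-\bar\ell)\bar y .$$
Put $\gamma=\frac12(m-\bar\ell)$ and $\delta=-\frac12(\gamma+\bar a)$. By (3.1), the $\mathfrak{sp}(1)_E$-components of $\Gamma_x,\Gamma_{\bar x},\Gamma_y,\Gamma_{\bar y},\Gamma_T$ are
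$$\gamma\mathbf e,\qquad-\bar\gamma\mathbf f,\qquad\delta\mathbf h,\qquad-\bar\delta\mathbf h,\qquad\tfrac12\mathbf h .$$
Then (3.2) gives $R_0=-|\gamma|^2+2\operatorname{Re}(a\delta)+\frac r2$ and $R_1=2\gamma\bar\delta$. Hence $R_0-\operatorname{Re}R_1=\frac r2-|a|^2$. ∎

Because $\mathfrak h_{\pm2}=0$, the Jacobi identity amounts to three conditions: $\mathfrak h_0$ is a Lie algebra acting on $\mathfrak h_{\pm1}$; the bracket $\mathfrak h_1\times\mathfrak h_{-1}\to\mathfrak h_0$ is equivariant; and the symmetry law of Jordan triple systems holds,
$$[[u,\bar v],u']=[[u',\bar v],u],\qquad u,u',v\in\mathfrak h_1 .\tag{5.5}$$

Let $\mathfrak c$ be the real form of $\mathfrak h_0$. It acts on $\mathbb P(\mathfrak h_1)\cong\mathbb{CP}^1$ through a real subalgebra $\mathfrak s\subset\mathfrak{sl}_2(\mathbb C)$. The space $\mathfrak c\cap\mathfrak d$ maps onto the tangent plane at $[x]$, with kernel $\mathfrak k$. So $\dim\mathfrak s$ is $2$ or $3$.

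#### 5.3.1 The case $\dim\mathfrak s=3$

The $3$-dimensional real subalgebras of $\mathfrak{sl}_2(\mathbb C)$ are $\mathfrak{su}(2)$, $\mathfrak{sl}_2(\mathbb R)$, and those spanned by the translations of $\mathbb C$ and one field $\gamma\, t\partial_t$ with $\gamma\ne0$. In the last case $\gamma\notin\mathbb R$, since otherwise every plane in $\mathfrak s=\mathfrak c/\mathfrak k$ would be a subalgebra, whereas $[y,\bar y]\notin\mathfrak d$.

Let $\zeta\in\mathfrak c$ span the stabilizer of $[x]$ modulo $\mathfrak k$. In all three cases, $\operatorname{ad}\zeta$ has eigenvalues $0,0,\gamma,\bar\gamma$ on $\mathfrak h_0$ for some $\gamma\notin\mathbb R$.

Let $N,\bar N$ be eigenvectors for the nonzero eigenvalues. The vectors $x$, $[N,x]$, $[\bar N,x]$ have distinct $\zeta$-weights, so one of the last two vanishes. They do not both vanish, by transitivity. Say $[\bar N,x]=0$.

The $\zeta$-weight of $Z$ is real, hence zero. So $Z\in\operatorname{span}\{T,\zeta\}-\mathbb CT$. Let $z_1,z_2$ be its eigenvalues on $x$ and $[N,x]$. They are distinct, and $z_1$ is real because $[Z,[x,\bar x]]=0$. We have
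$$[[N,x],\bar x]=[N,Z]=(z_1-z_2)N,$$
so (5.5) gives $z_1=2z_2$. Thus $Z=s_1h_1$, where $s_1\in\mathbb R-\{0\}$ and $h_1$ has eigenvalues $2,1$ on $\mathfrak h_1$.

The element $[N,\bar N]$ commutes with $h_1$ and is trace-free on $\mathfrak h_1$. It therefore equals $\sigma h_2$, where $h_2=3T-2h_1$ and $\sigma\in\mathbb R$. These relations determine all brackets. So $\mathfrak h$ is the quotient by $z$ of the algebra (4.1), with $s_2=\sigma$ and with $N$ in the place of $y$.

After rescaling $N$, we have $y\equiv N+\nu h_1$ modulo $T$, where $\nu\in\{0,1\}$. If $\nu=0$, then (2.1) gives $s_1=-2\sigma$, so $\mathfrak h$ is simple. Lemma 3.2, applied to $ih_1$, shows that this model is not full.

If $\nu=1$, then $[y,\bar y]\equiv2(1-\sigma)h_1$ modulo $\mathfrak d$. This gives $\mathbf{S.8}_\sigma$, for $\sigma\ne1$:
$$\boxed{\text{(4.1) modulo }z,\quad(s_1,s_2)=(2-2\sigma,\sigma),\quad T=\tfrac13(2h_1+h_2),\quad y\equiv N+h_1 \bmod T.}\tag{5.6}$$
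Here $\xi=-1$ and $\mu=\theta=0$, so $\tau\ne0$.

#### 5.3.2 The case $\dim\mathfrak s=2$

The kernel of $\mathfrak c\to\mathfrak s$ is spanned by $A$ and an element $\zeta\notin\mathfrak d$ that acts on $\mathfrak h_1$ as a real scalar $k$. If $k\neq0$, then $\mathfrak c$ acts faithfully, so $\zeta$ is central in $\mathfrak c$. This contradicts $[\zeta,Z]=2kZ$. Hence $\mathbb R\zeta$ is the kernel of the action on $\mathfrak h_1$, and in particular it is an ideal.

**Subcase: $\mathfrak s$ abelian.** Commutators act on $\mathfrak h_1$ as trace-free scalars, hence trivially. So $Z_0=[y,\bar y]$ spans $\mathbb C\zeta$, and $[y,Z_0]=\chi Z_0$ for some $\chi\in\mathbb C$.

The operator $\operatorname{ad}\bar y$ kills $x$ and commutes with $\operatorname{ad}y$ on $\mathfrak h_1$, so it kills $\mathfrak h_1$. Write
$$[y,x']=\theta x'-\Delta x,\qquad Z=Z_0+\mu y-\bar\mu\bar y+tT,\qquad t\in\mathbb R .$$
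Equivariance under $y$ and $\bar y$ gives
$$[x',\bar x]=\xi Z_0,\qquad[x',\bar x']=\xi\bar\chi Z_0,\qquad\xi=\chi-\bar\mu .$$

Three conditions remain.

- The identity $[Z_0,Z]=0$ says that $\mu\chi\in\mathbb R$.
- Identity (5.5) says that $[Z,x']=0$, that is, $t=-\mu\theta$ and $\mu\Delta=0$.
- Equivariance of $[x',\bar x]$ under $y$ then says that $\Delta=\xi(\theta-\chi)$.

Equivariance of $[x',\bar x']$ under $y$ follows by applying $\operatorname{ad}\bar y$ to the last identity, and equivariance under $\bar y$ follows by conjugation. The models are therefore
$$\boxed{\begin{gathered}[y,\bar y]=Z_0,\quad[y,Z_0]=\chi Z_0,\quad[y,x]=x',\quad[y,x']=\theta x'-\xi(\theta-\chi)x,\\ [x,\bar x]=Z_0+\mu y-\bar\mu\bar y-\mu\theta T,\quad[x',\bar x]=\xi Z_0,\quad[x',\bar x']=\xi\bar\chi Z_0,\end{gathered}}\tag{5.7}$$
where $\xi=\chi-\bar\mu$, the products $\mu\chi$ and $\mu\theta$ are real, and $\mu\xi(\theta-\chi)=0$.

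Under (2.2), $(\chi,\theta,\mu)$ becomes $(t'\chi,t'\theta,\bar t'\mu)$. In Lemma 5.1 we have $a=-\mu$ and $r=\mu\theta$. There are three branches.

- $\mathbf{P.8}_\kappa$: $\mu=0$ and $\kappa=\theta/\chi\in\mathbb{CP}^1$. (The model with $\mu=\chi=\theta=0$ is flat.) We have $\tau=0$ only for $\kappa=3$, which is flat.
- $\mathbf{Q.8}_\theta$: $\mu=\chi=1$ and $\theta\in\mathbb R$. We have $\tau=0$ only for $\theta=2$, which is flat.
- $\mathbf{R.8}_\theta$: $\mu=1$ and $\chi=\theta\in\mathbb R-\{1\}$. We have $\tau=0$ only for $\theta=\frac12$, which is not flat.

**Subcase: $\mathfrak s$ nonabelian.** Choose $d,n\in\mathfrak c\cap\mathfrak d$ whose images in $\mathfrak s$ satisfy $[d,n]=n$. Adjust $d$ and $n$ by multiples of $A$, and rescale $\zeta$. Using $[y,\bar y]\notin\mathfrak d$, we can then find $c,\chi\in\mathbb R$ and a basis $e_1,e_2$ of $\mathfrak h_1$ such that
$$\begin{gathered}[d,n]=n+\zeta,\quad[d,\zeta]=\chi\zeta,\quad[n,\zeta]=0,\\ [d,e_1]=\tfrac c2e_1,\quad[d,e_2]=(\tfrac c2+1)e_2,\quad[n,e_1]=e_2,\quad[n,e_2]=0 .\end{gathered}\tag{5.8}$$
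The point $[x]$ lies in an open orbit, so its slope in this basis is not real. Adding a multiple of $n$ to $d$ translates the slope by a real number, and rescaling $n$ multiplies it by a real number. There is thus a unique choice of $d,n$ for which we can take $x=e_1+ie_2$. We then take $y=d+in+\frac c2T$, so that
$$[\bar y,x]=0,\qquad[y,\bar y]=-2i(n+\zeta).$$

Put $B_{jk}=[e_j,\bar e_k]$. Since $(\operatorname{ad}n)^2=0$ on $\mathfrak h_0$, we have $2B_{22}=(\operatorname{ad}n)^2B_{11}=0$. Next, $[n,B_{12}]=B_{22}=0$, and $[B_{12},e_2]=0$ by (5.5). So $B_{12}$ has no $d$- or $T$-component, and
$$B_{21}=-\overline{B_{12}}=tn+\gamma\zeta,\qquad t,\gamma\in\mathbb C .$$

Let $ik$ be the $d$-component of the imaginary element $B_{11}$. The identity $[n,B_{11}]=B_{12}+B_{21}$ gives $\operatorname{Im}t=\operatorname{Im}\gamma=-k/2$. The identity $[d,B_{11}]=cB_{11}$ gives $ck=0$. Identity (5.5) reads $[B_{11},e_2]=te_2$, which gives $\operatorname{Im}t=k$.

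Hence $k=0$, the constants $t,\gamma$ are real, and $B_{11}=tT+i(\alpha n+\beta\zeta)$ with $\alpha,\beta$ real. The only remaining conditions are $[d,B_{11}]=cB_{11}$ and $[d,B_{21}]=(c+1)B_{21}$, that is,
$$ct=0,\qquad(c-1)\alpha=0,\qquad\alpha=(c-\chi)\beta,\qquad t=(c+1-\chi)\gamma .$$
Finally $Z=B_{11}+2iB_{21}$, so the normalization (2.1) reads $\beta+2\gamma=-2$. Writing $b=-\gamma$, we obtain the models $\mathbf{F.8}_{b,c,\chi}$, given by (5.8) and
$$\boxed{\begin{gathered}B_{11}=tT+2i(b-1)\big((c-\chi)n+\zeta\big),\qquad B_{21}=-B_{12}=tn-b\zeta,\\ B_{22}=0,\qquad t=b(\chi-c-1),\\ bc(\chi-c-1)=0,\qquad(b-1)(c-1)(\chi-c)=0 .\end{gathered}}\tag{5.9}$$

The data of Lemma 5.1 are
$$\mu=\chi-c-b,\quad\xi=\chi-\mu,\quad\theta=2c+2,\quad a=-(1+\mu),\quad r=c(1+\mu)-t .$$
So $\tau=0$ iff $2\chi-c+b=2$. The solution set of the last line of (5.9) is a union of six lines, each containing exactly one integrable model.

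| line | integrable $(b,c,\chi)$ | $r-2\lvert a\rvert^2$ |
|---|---|---|
| $b=0,\ \chi=c$ | $(0,2,2)$ | $0$ |
| $b=1,\ c=0$ | $(1,0,\frac12)$ | $0$ |
| $c=\chi=0$ | $(2,0,0)$ | $0$ |
| $b=1,\ \chi=c+1$ | $(1,-1,0)$ | $-3$ |
| $b=0,\ c=1$ | $(0,1,\frac32)$ | $-3$ |
| $c=1,\ \chi=2$ | $(-1,1,2)$ | $-15$ |

The first three are flat. The last three are nonflat and have $t=0$, so their Lie algebras are solvable.

#### 5.3.3 Fullness of the integrable models

All the models with $\tau\ne0$ are full. Four nonflat integrable models remain to be examined.

*The models $\mathbf{F.8}_{0,1,3/2}$ and $\mathbf{F.8}_{-1,1,2}$ are full.* Both Lie algebras are solvable, and both have trivial center because $\chi\ne0$. If either had more symmetries, it would embed in an algebra from Section 4. A solvable subalgebra of a real form of $\mathfrak{sl}_3(\mathbb C)\oplus\mathfrak{sl}_2(\mathbb C)$ has dimension at most $7$, which excludes $\mathbf{A.11}^\pm$. A centerless $8$-dimensional subalgebra of (4.1) is isomorphic to the quotient of (4.1) by $z$. That quotient is not solvable when $s_1+s_2\ne0$.

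*The model $\mathbf{F.8}_{1,-1,0}$ is not full.* Here $\zeta$ is central, and the bracket $\mathfrak h_1\times\mathfrak h_{-1}\to\mathbb C\zeta$ is invariant under $\mathfrak{sl}_2(\mathbb R)$, acting by real matrices in the basis $e_1,e_2$. The elements $d$ and $n+\zeta$ span a Borel subalgebra of this $\mathfrak{sl}_2(\mathbb R)$. Adjoin the rotation $j$ given by $e_1\mapsto e_2$, $e_2\mapsto-e_1$, and put $\hat{\mathfrak k}=\operatorname{span}\{A,\,j-2\zeta\}$.

The space $\hat{\mathfrak k}+\mathfrak d$ is the sum of $\hat{\mathfrak k}$, the symmetric matrices in $\mathfrak{sl}_2(\mathbb R)$, and the span of $x,\bar x$. It is therefore $\hat{\mathfrak k}$-invariant. This is a $9$-dimensional model of the same distribution.

*The model $\mathbf{R.8}_{1/2}$ is not full.* The space underlying $\mathbf{A.11}^+$ fibers over the complex hyperbolic plane. The distribution is horizontal, and the summand $\mathfrak{su}(2)$ acts transitively along the fibers. Let $\mathfrak b\subset\mathfrak{su}(2,1)$ be the $5$-dimensional stabilizer of a boundary point. It is transitive on the base, and its isotropy is a circle fixing a complex line pointwise.

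So $\mathfrak b\oplus\mathfrak{su}(2)$ is a nonflat integrable model of type $(1,0)$, and it is neither solvable nor simple. The only such model in our list is $\mathbf{R.8}_{1/2}$. It therefore defines the distribution $\mathbf{A.11}^+$.

This shows that Table 1 is exhaustive, and that each of its entries is nonflat and full, apart from the flat entry $\mathbf O$.

## 6 Identification algorithm

The normalizations above use only the full model. They can thus be read as an algorithm that locates a given model in Table 1. If $\dim\mathfrak h=21$, the model is $\mathbf O$.

### 6.1 Models with $\dim\mathfrak h=9$ or $11$

Choose a maximal torus of $\mathfrak k$ and weight vectors $x,y$ satisfying (2.1). Define $s_1,s_2$ by
$$[[x,\bar x],x]=2s_1x,\qquad[[y,\bar y],y]=2s_2y .$$
All maximal tori are conjugate. Any other choice of weight vectors at most permutes $s_1,s_2$ and multiplies them by a common positive factor. Hence the sign of $s_1+s_2$ and the number $\lambda=|s_1-s_2|/|s_1+s_2|$ are invariants, and they identify the model.

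### 6.2 Models with $\dim\mathfrak h=8$

The type is an invariant, and it determines $T$ up to sign. Given $T$, the vectors $x$ and $y$ are determined up to (2.2), where in type $(1,0)$ we impose $[\bar y,x]=0$.

Replacing $T$ by $-T$ replaces $x,y$ by $\bar x,\bar y$ and conjugates the structure constants. In the basis generated by the normalized $x,y$, these constants are real for all models except $\mathbf{P.8}_\kappa$, where $\kappa$ is replaced by $\bar\kappa$. So it suffices to argue with $T$ fixed.

- **Types $(1,2)$ and $(2,-3)$.** The model is $\mathbf{B.8}^+$ or $\mathbf{B.8}^-$, respectively.
- **Type $(1,-2)$.** If $J^2$ is not scalar, the model is $\mathbf{C.8}_*$. Otherwise the condition $[x,w]=z$ fixes $|t|$ in (2.2), and hence fixes $h$.
- **Type $(1,0)$, $\dim\mathfrak s=3$.** The element $h_1$ is determined by its eigenvalues $2$ on $x$ and $1$ on $\mathfrak h_1/\mathbb Cx$, together with $h_1\in\mathbb CZ$. The eigenvector $N$ is determined by $N+h_1\in\mathfrak d$. These fix $\sigma$.
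- **Type $(1,0)$, $\mathfrak s$ abelian of dimension $2$.** If $\mu=0$, the ratio $\kappa=\theta/\chi$ is invariant under (2.2). Otherwise $\mu=1$ determines $y$, and hence $\chi$ and $\theta$.
- **Type $(1,0)$, $\mathfrak s$ nonabelian of dimension $2$.** The elements $d,n,\zeta$ are unique, and $e_1$ is unique up to a phase. These fix $(b,c,\chi)$.

This completes the proof of Theorem A. Corollary B follows from the computations of $\tau$ in Sections 4 and 5. ∎

## 7 Realizations

**Example 7.1 (Aloff–Wallach spaces).** For $0\le\lambda<1$, take $(s_1,s_2)=(-1+\lambda,-1-\lambda)$. The subalgebra $\mathfrak{su}(3)$ is transitive, and its isotropy acts on $x,y$ with weights in the ratio $(\lambda-3):(\lambda+3)$. When $\lambda$ is rational, this isotropy generates a circle. The distribution is then defined on the compact space $\mathrm{SU}(3)/S^1$, as the horizontal distribution of a fibration over $\mathbb{CP}^2$ (cf. [BB]). The value $\lambda=0$ gives the $3$-Sasakian structure of [BGM].

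**Example 7.2 (a nilpotent model).** In $\mathbf{C.8}_0$ the elements $x,y,w,z$ and their conjugates span a nilpotent ideal that acts simply transitively. Integrating its Maurer–Cartan equations realizes the model on $\mathbb C^3\times\mathbb R$, with coordinates $(u,v,s,t)$, as the common kernel of
$$ds-u\,dv,\qquad dt-\operatorname{Im}\big(u\,d\bar u+v\,d\bar v+u^2dv\big).$$
Deleting the term $u^2dv$ gives the flat model.

**Remark 7.3.** Every model in Corollary B is real-analytic. By [Du], each is therefore locally the conformal infinity of a quaternionic Kähler metric in dimension $8$.

## Appendix. Classification table

**Table 1.** Multiply transitive homogeneous elliptic $(4,7)$ distributions. The numeral after the dot is $\dim\mathfrak h$.

| model | type | parameters | integrable | definition |
|---|---|---|---|---|
| $\mathbf O$ | | | yes | (G1) |
| $\mathbf{A.11}^\pm$ | | | yes | (4.1), $s_1=s_2=\pm1$ |
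| $\mathbf{A.9}^\pm_\lambda$ | | $\lambda>0$ | yes | (4.1), $s_1=\pm1+\lambda$, $s_2=\pm1-\lambda$ |
| $\mathbf{B.8}^+$ | $(1,2)$ | | yes | (5.1) |
| $\mathbf{B.8}^-$ | $(2,-3)$ | | no | (5.2) |
| $\mathbf{C.8}_h$ | $(1,-2)$ | $h\in\mathbb R$ | no | (5.3) |
| $\mathbf{C.8}_*$ | $(1,-2)$ | | no | (5.4) |
| $\mathbf{S.8}_\sigma$ | $(1,0)$ | $\sigma\in\mathbb R-\{1\}$ | no | (5.6) |
| $\mathbf{P.8}_\kappa$ | $(1,0)$ | $\kappa\in\mathbb{CP}^1-\{3\}$, $\kappa\sim\bar\kappa$ | no | (5.7), $\mu=0$, $\theta/\chi=\kappa$ |
| $\mathbf{Q.8}_\theta$ | $(1,0)$ | $\theta\in\mathbb R-\{2\}$ | no | (5.7), $\mu=\chi=1$ |
| $\mathbf{R.8}_\theta$ | $(1,0)$ | $\theta\in\mathbb R-\{\frac12,1\}$ | no | (5.7), $\mu=1$, $\chi=\theta$ |
| $\mathbf{F.8}_{b,c,\chi}$ | $(1,0)$ | the six lines of (5.9), minus $(0,2,2)$, $(1,0,\frac12)$, $(2,0,0)$, $(1,-1,0)$ | only $(0,1,\frac32)$ and $(-1,1,2)$ | (5.8), (5.9) |
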